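\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\q}{\mathbf q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ao}{\mathring A}
\newcommand{\eps}{\varepsilon}
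\newcommand{\vs}{\varsigma}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Eigenvector fluctuations for deformed Wigner matrices,\\ down to the localization threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic law of $\ip{u_k}{Au_k}$, where $u_k$ is an eigenvector of $D+\sqrt tW$, $W$ is a Wigner matrix, and $D$ and $A$ are arbitrary deterministic self-adjoint matrices. It is the law of an explicit Gaussian quadratic form plus an independent normal variable. This gives Gaussian entries and a central limit theorem in quantum unique ergodicity. No error term depends on the dimension $N$. For the generalized Rosenzweig--Porter model the results therefore hold in the bulk as soon as $Nt\to\infty$, and this condition is necessary. They also hold close to edges and cusps. The proof rests on dimension-free local laws and on an entropy bound showing that the eigenbasis is locally rotation invariant.

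\medskip\noindent\textbf{R\'esum\'e.}
Nous d\'eterminons la loi asymptotique de $\ip{u_k}{Au_k}$ pour un vecteur propre $u_k$ de $D+\sqrt tW$ et une observable $A$ quelconque. Les erreurs ne d\'ependent pas de la dimension, ce qui permet de traiter tout le r\'egime $Nt\to\infty$.

\medskip\noindent\textbf{MSC}: Primary 60B20; secondary 58J51
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenvectors of a large Wigner matrix resemble independent Gaussian vectors. For projections on fixed directions this was proved by Bourgade and Yau \cite{BY}, after results under moment matching such as \cite{KY}; see \cite{MY,BL26} for joint and quantitative versions. For a general observable $A$, the concentration of $\ip{u_k}{Au_k}$ is called quantum unique ergodicity, or eigenstate thermalization. Its optimal rate was found in \cite{CES21}, and Gaussian fluctuations were obtained in \cite{CES22,BL22,CESrank,BC}.

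The generalized Rosenzweig--Porter model $D+\sqrt tW$ behaves differently. If the spectrum of $D$ is well spread and $N^{-1}\ll t\ll1$, an eigenvector occupies about $Nt$ sites \cite{KKCA,vSW}. For a regular diagonal $D$ and $Nt\ge N^\eps$, Benigni \cite[Theorem 1.3]{Ben} showed that projections of bulk eigenvectors are Gaussian, with a Cauchy-shaped variance profile. For smooth entries, \cite[Theorem 1.7]{Ben} gives concentration of the mass of an eigenvector on a set of sites, at rate $(Nt)^{-1/3}$. In \cite[Remark 1.8]{Ben} the true fluctuations are predicted to be Gaussian.

The size of these fluctuations has since been studied in great generality. Cipolloni, Erd\H os and Henheik \cite{CEH} proved eigenstate thermalization for arbitrary $D$ and $t$, with errors $N^\eps$ times a Hilbert--Schmidt type norm of $A$ weighted by the profile. Erd\H os, Henheik and Riabov \cite{EHR} found the optimal scale for correlated mean-field matrices, showed that it is anomalously large at cusps, and expect the fluctuations to be Gaussian. Both papers give bounds and no limit law. For deformed matrices a central limit theorem is known from \cite{CEHK}, for $t$ of order one, bounded $D$, bulk indices and observables of large rank. When $W$ is a GUE matrix and $Nt$ is a power of $N$, Fyodorov, Shcherbina and Shcherbina \cite{FSS} obtained the inverse participation sums and the extreme entries from an exact formula.

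This paper gives the limit law for every observable and every Wigner matrix, with no restriction on $D$ or $t$ beyond a condition at the energy considered. It contains the Gaussianity theorem of \cite{Ben} and proves the prediction made there. The results just quoted also need $Nt$ to be at least a power of $N$. Here the only large parameter is the number of sites that the eigenvector occupies.

\subsection{Main Results}

Let $\beta=1$ and $\mathbb F=\mathbb R$, or $\beta=2$ and $\mathbb F=\mathbb C$. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. Traces are not normalized.

\begin{definition}
A \emph{Wigner matrix} is a self-adjoint $W\in\mathbb F^{N\times N}$ whose entries $(W_{ab})_{a\le b}$ are independent and centered, with $\|\sqrt NW_{ab}\|_{L^p}\le\mu_p$ for all $p$. For $a<b$ we require $\E|W_{ab}|^2=1/N$, and also $\E W_{ab}^2=0$ if $\beta=2$.
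\end{definition}

Let $D\in\mathbb F^{N\times N}$ be deterministic and self-adjoint, and let $t>0$. Denote by $\lambda_1\le\dots\le\lambda_N$ the eigenvalues of $H=D+\sqrt tW$ and by $u_1,\dots,u_N$ orthonormal eigenvectors. By \cite{Bia}, for $z$ in the upper half-plane $\mathbb C_+$ the equation
\[
z=\omega-\frac tN\Tr(D-\omega)^{-1}
\]
has a unique solution $\omega(z)\in\mathbb C_+$. This solution is analytic and extends continuously to $\mathbb R$, and $(\omega(z)-z)/t$ is the Stieltjes transform of a probability density $\rho_t$. Define $\gamma_k$ by $\int_{-\infty}^{\gamma_k}\rho_t=k/N$. If $\rho_t(\gamma_k)>0$, set
\[
M_k=(D-\omega(\gamma_k))^{-1},\qquad \Gamma_k=\frac tNM_k^*M_k,\qquad
n_k=Nt\,(\pi\rho_t(\gamma_k))^2,\qquad \ell_k=n_k\Big|1-\frac tN\Tr M_k^2\Big|.
\]
The matrix $\Gamma_k$ is the variance profile of \cite{Ben}. It has trace one and norm at most $1/n_k$. It is nearly constant over $o(\ell_k)$ consecutive indices.

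\begin{definition}\label{def:reg}
Fix $\delta\in(0,1/2)$, and let $n\ge2$ and $n\le n_k\le n/\delta$. The index $k$ is \emph{regular} if $\ell_k\ge n^\delta$. It is a \emph{bulk} index if $n_k\Tr\Gamma_k^2\ge\delta$.
\end{definition}

We will see that $\ell_k\ge2n_k^2\Tr\Gamma_k^2$, so bulk indices are regular once $n$ is large. Constants may depend on $\delta$, on $(\mu_p)$ and on other quantities declared fixed, but \emph{never on $N$, $t$, $D$ or the observable}. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-J})$ for every fixed $J$. We write $\xi\prec\psi$ or $\xi=O_\prec(\psi)$ if $|\xi|\le n^\eps\psi$ with overwhelming probability for every fixed $\eps>0$.

For a self-adjoint $A\in\mathbb F^{N\times N}$ that is not a multiple of the identity, define
\[
\fa=\frac{\Tr\Gamma_kM_kA}{\Tr\Gamma_kM_k}\in\mathbb C,\qquad
\sigma_k(A)=\big\|\Gamma_k^{1/2}(A-\fa)\Gamma_k^{1/2}\big\|_2,\qquad
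B=\Gamma_k^{1/2}(A-\Re\fa)\Gamma_k^{1/2}.
\]
Let $\g$ be a standard Gaussian vector in $\mathbb F^N$, with $\E\g\g^*=1$, and let $\mathcal N$ be an independent real standard Gaussian. We compare
\[
Q_k(A)=\frac{\ip{u_k}{Au_k}-\Tr\Gamma_kA}{\sigma_k(A)}
\qquad\text{with}\qquad
\cQ_k(A)=\frac{\ip\g{B\g}-\Tr B+\sqrt{2/\beta}\,(\Im\fa)\|\Gamma_k\|_2\,\mathcal N}{\sigma_k(A)}.
\]
The variable $\cQ_k(A)$ is centered and has variance $2/\beta$.

\begin{theorem}[Law of the overlaps]\label{thm:law}
There is $c=c(\delta)>0$ with the following property. Fix $d$ and a polynomial $\mathcal P$ in $d$ variables. Let $k_1,\dots,k_d$ be distinct regular indices and let $A_1,\dots,A_d$ be deterministic matrices as above. Put $Q=(Q_{k_i}(A_i))_{i\le d}$, and let $\cQ$ have independent coordinates distributed as $\cQ_{k_i}(A_i)$. Then $\Omega=\{|Q|\le n\}$ has overwhelming probability, and
\begin{equation}\label{eq:main}
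\big|\E[\mathcal P(Q)\mathbf 1_\Omega]-\E\,\mathcal P(\cQ)\big|\le Cn^{-c}.
\end{equation}
The L\'evy--Prokhorov distance between the laws of $Q$ and $\cQ$ tends to zero uniformly as $n\to\infty$. If $N$ and $\|D\|/\sqrt t$ are bounded by a fixed power of $n$, then $\mathbf 1_\Omega$ may be omitted.
\end{theorem}

Observables of bounded rank give Gaussian entries.

\begin{corollary}[Gaussianity]\label{cor:gauss}
Let $k_1,\dots,k_d$ be distinct regular indices and let $\q_1,\dots,\q_p\in\mathbb F^N$ be deterministic unit vectors, with $d,p$ fixed. Multiply the eigenvectors by independent uniform signs or phases. With independent copies $\g_i$ of $\g$, the distance between the laws of
\[
\bigg(\frac{\ip{\q_j}{u_{k_i}}}{\ip{\q_j}{\Gamma_{k_i}\q_j}^{1/2}}\bigg)_{i,j}
\qquad\text{and}\qquad
\bigg(\frac{\ip{\q_j}{\Gamma_{k_i}^{1/2}\g_i}}{\ip{\q_j}{\Gamma_{k_i}\q_j}^{1/2}}\bigg)_{i,j}
\]
tends to zero uniformly as $n\to\infty$.
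\end{corollary}

Observables of large effective rank give a central limit theorem.

\begin{corollary}[Fluctuations in quantum unique ergodicity]\label{cor:clt}
Let $k$ be regular and $n\to\infty$. Then $\sqrt{\beta/2}\,Q_k(A)\to\mathcal N$ in law if and only if $\|B\|/\sigma_k(A)\to0$.

In particular, let $D$ be diagonal, let $k$ be a bulk index and put $\Sigma_I=\sum_{a\in I}(\Gamma_k)_{aa}^2$. Take a set of sites $I$ with $0<\Sigma_I\le\Sigma_{I^c}$, and let $A$ be the projection on $I$. Then
\[
\frac{\sum_{a\in I}\big(|u_k(a)|^2-(\Gamma_k)_{aa}\big)}{\sqrt{(2/\beta)\big(|1-\fa|^2\Sigma_I+|\fa|^2\Sigma_{I^c}\big)}}\longrightarrow\mathcal N
\]
in law if and only if $\max_{a\in I}(\Gamma_k)_{aa}^2=o(\Sigma_I)$.
\end{corollary}

The proof also gives concentration on the scale of the standard deviation.

\begin{theorem}[Strong quantum unique ergodicity]\label{thm:que}
If $k$ is regular, then $Q_k(A)\prec1$. If $k$ and $l$ are bulk indices, then
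\[
\ip{u_k}{Au_l}-\delta_{kl}\Tr\Gamma_kA\prec\big\|\Gamma_k^{1/2}A\Gamma_l^{1/2}\big\|_2 .
\]
\end{theorem}

For $n\ge N^\eps$, bounds of this type are proved in \cite{CEH} and, for mean-field matrices, in \cite{EHR}. What Theorem~\ref{thm:que} adds is that the factor $n^\eps$ and the probability bound do not involve $N$.

\begin{remark}[The range of $t$]
Suppose that $\rho_t(\gamma_k)\asymp1$ and that $D$ has at least $cNt$ eigenvalues within $Ct$ of $\Re\omega(\gamma_k)$. Each of them gives an eigenvalue of $\Gamma_k$ of order $1/(Nt)$, so $k$ is a bulk index with $n\asymp Nt$. This covers the setting of \cite{Ben}. There $\rho_t(\gamma_k)\asymp1$ and $|\omega(\gamma_k)-\gamma_k|\le Ct\log N$ by \cite[Section 7]{LY}, and the assumed two-sided bounds on the Stieltjes transform of $D$, at heights $t$ and $Ct$, give the eigenvalue count. It also covers $D_{aa}=a/N$, with $\gamma_k$ in a compact subset of $(0,1)$, for all $C/N\le t\le c$.

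In the bulk, $n\to\infty$ is necessary for Corollary~\ref{cor:gauss}. Indeed $\|\Gamma_k\|\ge\Tr\Gamma_k^2\ge\delta/n_k$, so for a top eigenvector $\q$ of $\Gamma_k$ the ratio $|\ip\q{u_k}|^2/\ip\q{\Gamma_k\q}$ never exceeds $n_k/\delta$.
\end{remark}

\begin{remark}[The rate]
In the setting of \cite{Ben}, put $\widehat I=\min(|I|/(Nt),1)$. Theorem~\ref{thm:que} bounds the fluctuation of the mass on $I$ by $(\widehat I/(Nt))^{1/2}$. By Theorem~\ref{thm:law} this size is attained when $\Sigma_I\le\Sigma_{I^c}$ and $(\Gamma_k)_{aa}\asymp1/(Nt)$ on $I$. The error $\widehat I(Nt)^{-1/3}$ stated in \cite[Theorem 1.7]{Ben} is larger for $|I|\gg(Nt)^{2/3}$. For much smaller sets it falls below the true fluctuation, so that statement needs a lower bound on $|I|$.
\end{remark}

\begin{remark}[Singularities]
Regular indices may be close to an edge or a cusp. For example, let $D$ have the eigenvalues $1$ and $-1$, each $N/2$ times, and let $1<t\le2$ and $k=N/2$. Then $\omega(\gamma_k)=\I\sqrt{t-1}$, $n_k=N(t-1)/t$, $\ell_k=2N(t-1)^2/t^2$ and $\sigma_k(D)^2=1/n_k$. Hence
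\[
\sqrt{\frac{\beta N(t-1)}{2t}}\,\ip{u_k}{Du_k}\longrightarrow\mathcal N\qquad\text{if }t-1\ge N^{-1/2+\eps}.
\]
The bound $N^{-1/4+o(1)}$ of \cite{EHR} shows that this fails for $t-1\le N^{-1/2-\eps}$. Some lower bound on $\ell_k$ is therefore needed. We do not treat the eigenvectors nearest to a singularity, for which $\ell_k=n_k^{o(1)}$ or smaller.
\end{remark}

\subsection{Method of Proof}

We follow the three-step strategy, as \cite{Ben} does, with different tools in each step.

\paragraph{First step: local laws.} Known local laws lose a factor $N^\eps$, so we prove the ones we need. We follow $D+\sqrt{st}\,W$, $0\le s\le1$, along a characteristic. This method goes back to \cite{Pas,vSW} and is part of the zigzag strategy used in \cite{CEH,EHR}. A cumulant expansion \cite{KKP} replaces It\^o's formula, and nested cutoffs replace stopping times. As in \cite{CEH}, only traces of products of resolvents are estimated. The observable is centered by a constant that moves linearly in $s$. The importance of the precise centering near an edge was discovered in \cite{EHR}.

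\paragraph{Second step: short time relaxation.} After a small Gaussian matrix is added, the eigenbasis given the eigenvalues follows a Gibbs measure on the orthogonal or unitary group. A relative entropy bound shows that this measure barely changes when a block of consecutive eigenvectors is rotated. An eigenvector may then be replaced by a Gaussian combination of its neighbours, whose overlaps the first step computes. This takes the place of the eigenvector moment flow of \cite{BY}.

\paragraph{Third step: removing the Gaussian part.} We use continuity along the Ornstein--Uhlenbeck flow, as in \cite{BY,Ben}. Following the idea of \cite{KY}, we isolate one eigenvector with level repulsion and a smoothed counting function.

\medskip
Sections~\ref{sec:local}, \ref{sec:relax} and \ref{sec:approx} carry out these steps, and Section~\ref{sec:proofs} combines them.

\section{Local laws}\label{sec:local}

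Multiplying $H$ by a constant changes none of $\Gamma_k,n_k,\ell_k,\fa,\sigma_k$. From now on we therefore take $t=N$. Then $H=D+X$, where $X=\sqrt NW$ has off-diagonal variance one. We write
\[
M(z)=(D-\omega(z))^{-1},\qquad m(z)=\Tr M(z)=\omega(z)-z,\qquad G(z)=(H-z)^{-1},\qquad \cE(z)=\Tr G(z)-m(z).
\]
Note that $\|M(z)\|_2^2=1-\Im z/\Im\omega(z)\le1$. We assume throughout that $n$ is large.

\subsection{The deterministic profile}

For a regular index $k$ we drop the subscript from $\gamma_k,\Gamma_k,\ell_k$ and set $y=\Im\omega(\gamma)=\sqrt{n_k}$. In this subsection $M=M_k$ and $\fb=1-\Tr M^2$. From $M-M^*=2\I y\Gamma$ and $\Tr\Gamma=1$ we get
\begin{equation}\label{eq:b}
M^2=\Gamma(1+2\I yM),\qquad \fb=-2\I y\Tr\Gamma M,\qquad 2y^2\|\Gamma\|_2^2=\Re\fb\le|\fb|=\ell/y^2 .
\end{equation}
Call $A$ \emph{normalized} if $\Re\fa=0$ and $\sigma_k(A)=1$. Replacing $A$ by $(A-\Re\fa)/\sigma_k(A)$ achieves this without changing $Q_k(A)$ or $\cQ_k(A)$. For normalized $A$ we have $\|B\|_2^2+|\fa|^2\|\Gamma\|_2^2=1$, and we put
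\[
\fc=\Tr\Gamma A,\qquad \Ao=A-\fc,\qquad \Ao_{ij}=\ip{u_i}{\Ao u_j}.
\]

\begin{lemma}\label{lem:det}
Let $\Im z_j\ge0$ and $y|z_j-\gamma|\le\Upsilon\le c\ell$ for $j=1,2$, where $c$ is a small constant. Then
\[
|\omega(z_j)-\omega(\gamma)|\le2y\Upsilon/\ell,\qquad 1-\Tr M(z_1)M(z_2)=\fb\,(1+O(\Upsilon/\ell)).
\]
If $A$ is normalized, then $|\fa\fb|^2\le2\ell$ and
\[
\Tr M(z_1)^*AM(z_2)=\fc+O(\Upsilon/\sqrt\ell),\qquad \Tr M(z_1)AM(z_2)=\fc-\fa\fb+O(\Upsilon/\sqrt\ell).
\]
\end{lemma}

\begin{proof}
The point $\omega(\gamma)+h$ corresponds to $z=\gamma+\fb h-\sum_{j\ge2}h^j\Tr M^{j+1}$. By \eqref{eq:b},
$|\Tr M^3|\le|\Tr\Gamma M|+2y\|\Gamma\|_2^2\le2|\fb|/y$, and $|\Tr M^{j+1}|\le y^{3-j}\|\Gamma\|_2^2\le|\fb|y^{1-j}$ for $j\ge3$. Hence $dz/dh=\fb(1+O(|h|/y))$ for $|h|\le y/2$. Rouch\'e's theorem and the uniqueness of $\omega(z)$ give the first claim. The second follows because $1-\Tr M(z_1)M(z_2)$ is a divided difference of $h\mapsto z$.

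Let $A$ be normalized. Then $\fa\fb=-2\I y\Tr BM$ has real part $2y^2\Tr B\Gamma$ and imaginary part $(\Im\fa)\Re\fb$. Thus $|\fa\fb|^2\le4y^4\|\Gamma\|_2^2\le2\ell$. With $h_j=\omega(z_j)-\omega(\gamma)$, the two traces equal
\[
\Tr B(1-\bar h_1M^*)^{-1}(1-h_2M)^{-1}\quad\text{and}\quad \Tr B(1+2\I yM)(1-h_1M)^{-1}(1-h_2M)^{-1}.
\]
Setting $h_1=h_2=0$ changes them by $O\big(\max_j|h_j|\,(|\Tr BM|+y\|\Gamma\|_2)\big)=O(\Upsilon/\sqrt\ell)$.
\end{proof}

\subsection{A dimension-free continuity argument}

Let $V$ be an independent GOE or GUE matrix with off-diagonal variance one. Then $\E\,VSV=\Tr S+\iota S^{\mathsf T}$, where $\iota=2/\beta-1$. For a function $f$ of $H$, and possibly of a time $s$, put
\[
\mathcal Lf=\tfrac12\E_V\nabla^2f[V,V],\qquad \cD=\partial_s+\mathcal L .
\]
For $a\le b$, the letter $\Delta$ denotes a self-adjoint matrix over $\mathbb F$ of norm one, supported on the entries $(a,b)$ and $(b,a)$. We write $\partial^r_{ab}f=\nabla^rf[\Delta,\dots,\Delta]$. In $|\partial_{ab}^rf|$ the supremum over $\Delta$ is understood; by polarization this also bounds mixed derivatives. The \emph{order} of $\partial^r_{ab}$ is $o=r+\mathbf 1_{a=b}$. Given a scale $\alpha\in[1/n,1]$ and a fixed large integer $R$, define at each $H$ the seminorms
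\begin{align*}
\{f\}&=\sum_{r=1}^R\bigg(\max_{a\le b}|\partial^r_{ab}f|+\Big(\alpha\sum_{a\le b:\,o\ge2}|\partial^r_{ab}f|^2\Big)^{1/2}+\alpha\sum_{a\le b:\,o\ge3}|\partial^r_{ab}f|\bigg),\\
[f]&=\{f\}+\Big(\alpha\sum_{a\le b}|\partial_{ab}f|^2\Big)^{1/2}.
\end{align*}
Implicit constants may depend on $R$, but the exponents $c$ and $C$ do not. For smooth $\Phi$ and scalar or vector-valued $f$, the chain rule and Cauchy--Schwarz give
\begin{equation}\label{eq:chain}
[\Phi(f)]\ls\sum_{j=1}^R|\Phi^{(j)}(f)|\,[f]^j,\qquad
\{\Phi(f)\}\ls\max_{1\le j\le R}|\Phi^{(j)}(f)|\,\{f\}(1+[f])^2\quad\text{if }\{f\}\le1 .
\end{equation}

Since $N$ may be arbitrarily large compared with $n$, remainders need summable weights. Consider a family of boundedly many matrix functions $S$ of $H$. Each is either a resolvent with $|\Im z|\ge1/n$, or a product $G_1AG_2$ with $A$ deterministic and $G_1,G_2$ resolvents of the family or their adjoints. Put
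\[
v_a=\sum_S\big(\|S\e_a\|+\|S^*\e_a\|\big),\qquad |v|^2=\sum_av_a^2 .
\]
A bounded smooth function $F$ is \emph{tame} if, for some such family and wherever a derivative of $F$ is nonzero,
\begin{equation}\label{eq:tame}
|v|\le n^C,\qquad|\partial^r_{ab}F|\le C_r\min(n^{-c},n^Cv_av_b)^{r/2}\quad\text{for all }r\ge1 .
\end{equation}

\begin{lemma}\label{lem:cum}
Let $H=H_0+\vartheta X$, with $0<\vartheta\le1$ and $H_0$ independent of $X$. If $F$ is tame and $J$ is fixed, then for $R$ large enough
\[
\Big|\frac1{2\vartheta}\E\nabla F(H)[X]-\E\mathcal LF(H)\Big|\ls\alpha^{-1}\E\{F\}+n^{-J}.
\]
\end{lemma}

\begin{proof}
For a centered variable $\xi$ with cumulants $\kappa_r$ and bounded moments, and any fixed $q$,
\[
\E\,\xi h(\xi)=\sum_{r=1}^{R-2}\frac{\kappa_{r+1}}{r!}\E h^{(r)}(\xi)+O\Big(\sup_x(1+|x|)^{-q}|h^{(R-1)}(x)|\Big).
\]
Indeed the formula is exact for polynomials of degree $R-2$, and Taylor's theorem at $0$ gives the error. The same holds for vectors in $\mathbb R^2$. Apply it to each $X_{ab}$. The off-diagonal second derivatives match those in $\mathcal LF$. All other explicit terms have order at least three, and contribute $O(\alpha^{-1}\E\{F\})$.

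The remainder for $(a,b)$ is a supremum that does not depend on $X_{ab}$. The event $|X_{ab}|\le2\mu_2$ is independent of it and has probability at least $1/2$. Hence the expected remainder is at most a constant times
\begin{equation}\label{eq:rem}
\E\sup_{x\in\mathbb R,\,\Delta}(1+|x|)^{-q}|\partial^R_{ab}F(H')|,\qquad H'=H+x\Delta .
\end{equation}
Primes denote values at $H'$. We have $G'=(1-xG'\Delta)G=G(1-x\Delta G')$, and so $S'=(1-xG_1'\Delta)S(1-x\Delta G_2')$ for $S=G_1AG_2$. The same identities hold with $H$ and $H'$ exchanged. They give
\[
v_a'\le(n+|x|)^C(1+|v|)\,v_a,\qquad |v|\le(n+|x|)^C|v'| .
\]
Only points with $|v'|\le n^C$ contribute to \eqref{eq:rem}. At these points $v'_a\le(n+|x|)^{C'}\hat v_a$, where $\hat v=v/(1+|v|)$. By \eqref{eq:tame}, with $q=4C'$, the supremum is $O(n^{C''-cR/2}\hat v_a^2\hat v_b^2)$. Since $\sum_a\hat v_a^2\le1$, the sum over $a,b$ is $O(n^{-J})$ for large $R$.
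\end{proof}

Now let $H_s=D+\sqrt sX$ for $0\le s\le s_1\le1$. The scale $\alpha$ and the family defining $v$ may depend on $s$. We assume $\int_0^{s_1}ds/\alpha\ls\log n$.

\begin{definition}
Let $\Xi=\sum_i|f_i|^{p_i}$ be a finite sum, with bounded even exponents $p_i\ge2$ and smooth functions $f_i(s,H)$ that vanish at $(0,D)$. We call $\Xi$ a \emph{control function} if the following hold on $\{\Xi\le2\}$.
\begin{itemize}
\item[(a)] $|v|\le n^C$ and $|\partial^r_{ab}\Xi|\le C_rn^C\min(n^{-c},v_av_b)^{r/2}$ for all $r\ge1$.
\item[(b)] $\sum_i[f_i]^{p_i}\ls n^{-c}$ for every fixed $R$.
\item[(c)] $\alpha\Re(\bar f_i\cD f_i)\le|f_i|\Psi_i$, with $\Psi_i\ge0$ and $\sum_i\Psi_i^{p_i}\le n^C$. Moreover, for each $s$, with overwhelming probability $H_s$ either lies outside $\{\Xi\le2\}$ or satisfies $\sum_i\Psi_i^{p_i}\ls n^{-c}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cont}
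If $\Xi$ is a control function, then $\Xi(s,H_s)\le1$ with overwhelming probability, for each $s$. If $\chi$ is a fixed smooth function that is constant on $[2,\infty)$, then $\chi(\Xi)$ is tame and $[\chi(\Xi)]\ls1$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, (b) and H\"older's inequality, $[\Xi]\ls n^{-c'}$ on $\{\Xi\le2\}$. With (a) this gives $|\partial^r_{ab}\Xi|\le C_r\min(n^{-c'},n^{C-cr/2})\le C_rn^{-c''r}$, and the claims on $\chi(\Xi)$ follow. Next,
\[
\cD|f|^p=p|f|^{p-2}\Re(\bar f\cD f)+O(\alpha^{-1}|f|^{p-2}[f]^2).
\]
So on $\{\Xi\le2\}$ we have $\cD\Xi\le n^C$, and $\cD\Xi\le Cn^{-c'}/\alpha$ outside the exceptional event in (c).

Fix $J$ and $j_0$. Put $l_j=\frac12+\frac j{2j_0}$ and $\pi_j=\sup_s\mathbb P(\Xi(s,H_s)\ge l_j)$. Let $\chi_j$ increase smoothly from $0$ to $1$ on $[l_j,l_{j+1}]$. For $j<j_0$, Lemma~\ref{lem:cum} and $\chi_j'\ge0$ give
\[
\frac d{ds}\E\chi_j(\Xi(s,H_s))\le C\alpha^{-1}n^{-c'}\pi_j+Cn^{-J}.
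\]
Hence $\pi_{j+1}\ls n^{-c'/2}\pi_j+n^{-J}$. Taking $j_0\ge2J/c'$ gives $\pi_{j_0}\ls n^{-J}$.
\end{proof}

We now estimate the seminorms. Put $K=n\alpha$ and
\[
\|S\|_{\max}=\max_{a,b}|S_{ab}|,\qquad \|S\|_{\rm d}^2=\sum_a|S_{aa}|^2,\qquad \|S\|_\circ=\sqrt\alpha\|S\|_2+\|S\|_{\rm d}.
\]
For a resolvent $G$ let $w_a=\|G\e_a\|=\|G^*\e_a\|$. We say that $G$ is \emph{$\Theta$-bounded} at scale $\alpha$ if
\[
\sqrt n\|G\|_{\max}+\|G\|_\circ+\sqrt{K\alpha}\,\|G\|+\sqrt K\max_aw_a\le\Theta .
\]

\begin{lemma}\label{lem:der}
Suppose that all resolvents below are $\Theta$-bounded at $H$, with $1\le\Theta\ls\alpha^{-1/2}$.
\begin{itemize}
\item[(i)] If $\partial^r_{ab}f=c_r\Tr S\Delta(G\Delta)^{r-1}$ with constants $c_r$, then
$[f]\ls\|S\|_{\max}+\Theta^2\|S\|_\circ$ and $\{f\}\ls\|S\|_{\max}+\Theta^2\sqrt\alpha\|S\|_\circ$.
\item[(ii)] Let $Z=G_1AG_2$ and $\zeta_a=\|Z\e_a\|+\|Z^*\e_a\|$. Then
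\[
[\Tr Z]\ls\Theta^3K^{-1/2}\|Z\|_2,\qquad\{\Tr Z\}\ls\Theta^3K^{-1/2}\big(\|Z\|_\circ+\max_a\zeta_a\big).
\]
\item[(iii)] Let $\Theta\ls1$, and let $Z_1,\dots,Z_p$ be as in (ii) with $\|Z_i\|_2\ls1$. Then $[\Tr Z_1\cdots Z_p]\ls K^{-1/2}$. If $v$ is defined by these matrices and their resolvents $G=G(z)$, then
\[
\|\partial^r_{ab}G\|_1+\|\partial^r_{ab}Z_i\|_1+|\partial^r_{ab}\Tr\log(H-z)|\le C_r\min(K^{-1},v_av_b)^{r/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\|S\|_*=\|S\|_\circ+\alpha^{-1/2}\|S\|_{\max}$, so that $\|G\|_*\le\Theta$. For arbitrary matrices let $t_{ab}=\Tr S_1\Delta\cdots S_r\Delta$ and $\Pi=\|S_1\|_\circ\prod_{i\ge2}\|S_i\|_*$. Summing either over $a<b$ or over $a=b$, we claim
\begin{equation}\label{eq:count}
\Big(\sum|t_{ab}|^2\Big)^{1/2}\ls\alpha^{o/2-1}\Pi,\qquad\sum|t_{ab}|\ls\alpha^{o/2-2}\Pi\quad\text{if }o\ge3 .
\end{equation}
For $a<b$, each monomial of $t_{ab}$ has as many $(a,a)$ entries as $(b,b)$ entries. It therefore splits into blocks, each being one off-diagonal entry or a pair $S_{aa}S'_{bb}$. A block of $j$ factors has $\ell^2$ norm at most $\alpha^{j/2-1}$ times the product of their $\|\cdot\|_\circ$ norms. Its supremum is at most $\alpha^{j/2}$ times the product of their $\|\cdot\|_*$ norms. For the first bound, use $\ell^2$ on the block containing $S_1$ and the supremum on the others. If $r\ge3$ there is a second block; using $\ell^2$ on it as well gives the second bound. For $a=b$, use $\|\cdot\|_{\rm d}$ on one or two factors and the supremum on the others.

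Part (i) follows from \eqref{eq:count}, since each further factor $G$ costs $\Theta\sqrt\alpha\ls1$.

We prove (ii) for $\Tr CZ$, with any constant matrix $C$ of bounded norm. We have
\[
\partial^r_{ab}Z=(-1)^rr!\sum_{i+j=r}(G_1\Delta)^iZ(\Delta G_2)^j ,
\]
and so
\begin{equation}\label{eq:supZ}
\|\partial^r_{ab}Z\|_1\ls\Theta^2K^{-1/2}(\Theta n^{-1/2})^{(r-2)_+}\max_a\zeta_a .
\end{equation}
This bounds the maxima in the seminorms. For the sums, consider each term. If $ij=0$, apply \eqref{eq:count} with $S_1=G_2CZ$ or $ZCG_1$, for which $\|S_1\|_\circ\ls\Theta K^{-1/2}\|Z\|_2$. The contribution is $O(\Theta K^{-1/2}\|Z\|_2)$ at order one and $O(\Theta^3K^{-1/2}\sqrt\alpha\|Z\|_2)$ at higher orders. If $i,j\ge1$, take $S_1=Z$. One other factor is $G_2CG_1$, with $\|G_2CG_1\|_*\ls\Theta^2(K\alpha)^{-1/2}$, and the rest are resolvents. The contribution is $O(\Theta^3K^{-1/2}\|Z\|_\circ)$.

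In (iii), terms in which a single $Z_i$ is differentiated are covered by (ii). Let $x_{ab}$ be the sum of $\zeta_aw_b+\zeta_bw_a$ over the matrices involved. Then $\max x_{ab}\ls K^{-1/2}$, $\sum_{a,b}x_{ab}^2\ls1/\alpha$ and $\sum_ax_{aa}^2\ls1/K$. Since $\|G\Delta\|\ls K^{-1/2}$, we have $\|\partial^r_{ab}Z_i\|_1\ls K^{-(r-1)/2}x_{ab}$. A term in which several $Z_i$ are differentiated is thus $O(K^{-(r-2)/2}x_{ab}^2)$, and contributes $O(K^{-1/2})$.

For the last claim, expand each $\Delta$; it supplies one index $a$ and one index $b$. Now use $|S_{ij}|\le\sqrt{v_iv_j}$ and $v_i\ls\sqrt{v_i}$ to get the bound $(v_av_b)^{r/2}$. For $G$ and the logarithm the same argument works with $w$ in place of $v$, which gives $K^{-r/2}$. For $Z_i$ the bound $K^{-r/2}$ was just shown.
\end{proof}

\subsection{One resolvent}

Take any $\omega\in\mathbb C_+$. In this subsection put $y=\Im\omega$, $M=(D-\omega)^{-1}$ and $m=\Tr M$, and assume $y\asymp\sqrt n$ and $\|M\|_2\ls1$. The characteristic starting at $\omega$ is
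\[
z_s=\omega-sm,\qquad \eta=\Im z_s=y\alpha,\qquad\alpha=1-s\|M\|_2^2 .
\]
We follow it up to a time $s_1\le1$ at which $K=n\alpha\gtrsim n^\eps$. Note that $K\asymp y\eta$ and $\eta^2\asymp K\alpha$. Define
\[
G=(H-z_s)^{-1},\qquad\cE=\Tr G-m,\qquad\Lambda=\Tr\log(H-z_s)-\Tr\log(D-\omega)-sm^2/2 .
\]
Since $\partial_sG=-mG^2$ and $\mathcal LG=(\Tr G)G^2+\iota G^3$, and since $\Im G=\eta G^*G$, we have
\begin{equation}\label{eq:drift}
\cD G=\cE G^2+\iota G^3,\qquad\cD\Lambda=-\tfrac12\cE^2-\tfrac\iota2\Tr G^2,\qquad\|G\|_2^2=-\frac{\dot\alpha}\alpha+\frac{\Im\cE}\eta .
\end{equation}

\begin{proposition}\label{prop:one}
Fix $0<\eps'\le\eps/8$ and a large even $p=p(\eps)$. Then
\[
\Xi^\omega=|n^{-\eps'}\eta\cE|^2+|n^{-\eps'}\Lambda|^2+\sum_i|(G-M)_{ii}|^2+\sum_{i,j}|\sqrt n(G-M)_{ij}|^p
\]
is a control function, and $G$ is $O(1)$-bounded on $\{\Xi^\omega\le2\}$.
\end{proposition}

\begin{proof}
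Let $\Xi^\omega\le2$. Boundedness follows from $\|M\|\le1/y$, $\|M\|_2\ls1$, \eqref{eq:drift} and $w_a^2=\Im G_{aa}/\eta$. Condition (a) follows from the last bound in Lemma~\ref{lem:der}(iii), because the trace norm dominates the $\ell^2$ and $\ell^p$ norms of the entries.

Lemma~\ref{lem:der}(i), with $S=\eta G^2$ and $S=G$, gives $[\eta\cE]+[\Lambda]\ls1$. By \eqref{eq:drift}, $\alpha|\cD\Lambda|\ls1$ and
\[
\cD(\eta\cE)=\big(\dot\alpha/\alpha+\Tr G^2\big)\eta\cE+O(1/\alpha).
\]
The coefficient of $\eta\cE$ has real part at most $|\cE|/\eta\ls n^{\eps'}/(K\alpha)$. So the first two terms of $\Xi^\omega$ satisfy (b) and (c).

For $G_{ij}$ take $S=G\e_j\e_i^*G$. Together with \eqref{eq:drift} this gives
\[
[G_{ij}]+\alpha|\cD G_{ij}|\ls n^{-1/2}\min(w_i,w_j).
\]
Finally, $n^{-1}\sum_iw_i^2\ls1/K$ and $\sum_{i,j}\min(w_i,w_j)^p\ls n^2K^{2-p/2}$.
\end{proof}

In particular $\eta\cE\prec1$ and $\Lambda\prec1$ at $H=H_s$. We need two consequences. For a sign $\vs_j$ write $S^+=S$ and $S^-=S^*$. For two characteristics as above and $\vs=(\vs_1,\vs_2)$, put $\theta^\vs=\Tr M_1^{\vs_1}M_2^{\vs_2}$. Then at $H=H_s$
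\begin{equation}\label{eq:GG}
\Tr G_1^{\vs_1}G_2^{\vs_2}=\frac{\theta^\vs}{1-s\theta^\vs}+O_\prec\big(\min(\eta_1,\eta_2)^{-2}\big).
\end{equation}
To see this, recall that $\omega\mapsto z_s$ has an analytic inverse from $\mathbb C_+$ into $\mathbb C_+$ \cite{Bia}. By the Schwarz--Pick lemma, a point within $\eta/2$ of $z_s$ comes from some $\omega'$ with $|\omega'-\omega|\le y$ and $\Im\omega'\ge y/2$. Proposition~\ref{prop:one} applies to such $\omega'$. A net of polynomial size then gives $\sup|\cE|\prec1/\eta$ on this disc, with $\cE$ viewed as a function of $z_s$; indeed its derivative there is $O(\|G\|_2^2+1/\alpha)$. The error in \eqref{eq:GG} is a divided difference of $\cE$. It is bounded directly if the two points are at distance at least $\min(\eta_1,\eta_2)/4$, and by Cauchy's formula otherwise.

\begin{corollary}[Rigidity]\label{cor:rig}
Let $k$ be regular and $y=\sqrt{n_k}$. For $|j-k|\le c\ell$ we have $|\gamma_j-\gamma_k|\asymp|j-k|/y$ and $\lambda_j-\gamma_j\prec1/y$.
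\end{corollary}

\begin{proof}
By Lemma~\ref{lem:det}, $N\rho_t(E)=\Im\omega(E)/\pi\asymp y$ for $y|E-\gamma|\le c\ell$. Take $z=E+\I\eta$ with $\eta=n^\eps/y$. For real $x$,
\[
\mathbf 1_{x<E}=-\frac1\pi\Im\log(x-z)-\frac\eta\pi\Re\frac1{x-z}+O\Big(\eta\Im\frac1{x-z}\Big).
\]
Moreover $N\int\log(x-z)\rho_t(x)\,dx=\Tr\log(D-\omega(z))+m(z)^2/2$, since both sides have derivative $-m(z)$ and their difference vanishes at $\I\infty$. Integrate the display against $\sum_j\delta_{\lambda_j}-N\rho_t$ and use Proposition~\ref{prop:one} at $s=1$. The two counting functions differ at $E$ by $O(n^\eps)$ with overwhelming probability.
\end{proof}

\subsection{Products of resolvents}

Consider two characteristics that end at $z_1,z_2\in\mathbb C_+$ at time $1$, with $y_j\asymp\sqrt n$. Use the scale $\alpha=\min(\alpha_1,\alpha_2)$. Let $K_*\gtrsim n^\eps$ be the value of $K=n\alpha$ at time $1$. For any $A\in\mathbb C^{N\times N}$ and $\fc\in\mathbb C$, put $A_s=A-s\fc$ and
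\[
\phi^\vs=\Tr G_1^{\vs_1}A_sG_2^{\vs_2}-\fc,\qquad\psi^\vs=\Tr M_1^{\vs_1}AM_2^{\vs_2}-\fc,\qquad P_j=\frac{\Im G_j}{y_j}=\alpha_jG_j^*G_j .
\]
We will show that the following quantities stay small:
\begin{align*}
f^\vs&=\sqrt{\alpha_1\alpha_2}\Big(\phi^\vs-\frac{\psi^\vs}{1-s\theta^\vs}\Big),\\
f_2&=\Tr P_1A_sP_2A_s^*-\|M_1AM_2\|_2^2+\frac s{4y_1y_2}\sum_\vs\vs_1\vs_2\frac{\psi^\vs\overline{\psi^{-\vs}}}{1-s\theta^\vs},\\
f_p&=\Tr(P_1A_s)^p-\Tr(M_1^*M_1A)^p,\qquad3\le p\le p_0 .
\end{align*}
Here $p_0$ is fixed, and the last line is included only if $z_1=z_2$, $A=A^*$ and $\fc\in\mathbb R$.

\begin{proposition}\label{prop:multi}
Assume that
\begin{equation}\label{eq:hyp}
\|M_1AM_2\|_2\ls1,\qquad|\psi^\vs|^2\ls n|1-\theta^\vs|\quad\text{for all }\vs .
\end{equation}
Then $\Xi=\Xi^{\omega_1}+\Xi^{\omega_2}+K_*^{1/2}\big(\sum_\vs|f^\vs|^2+\sum_p|f_p|^2\big)$ is a control function. On $\{\Xi\le2\}$ we have $\|P_1^{1/2}A_sP_2^{1/2}\|_2\ls1$.
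\end{proposition}

\begin{proof}
The conclusions of Proposition~\ref{prop:one} remain true at the smaller scale $\alpha$. Work on $\{\Xi\le2\}$. Since $\|M_j\|_2\le1$, we have $2|1-s\theta^\vs|\ge\alpha_1+\alpha_2\ge2(1-s)$, and hence also $2|1-s\theta^\vs|\ge|1-\theta^\vs|$. By \eqref{eq:hyp}, the deterministic terms in $f_2$ are bounded and
\begin{equation}\label{eq:phi}
\sqrt{\alpha_1\alpha_2}\,\Big(\frac{|\psi^\vs|}{|1-s\theta^\vs|}+|\phi^\vs|\Big)\ls\sqrt K .
\end{equation}
The matrices $Z^\vs=\sqrt{\alpha_1\alpha_2}\,G_1^{\vs_1}A_sG_2^{\vs_2}$ equal $P_1^{1/2}A_sP_2^{1/2}$ up to unitary factors, so $\|Z^\vs\|_2\ls1$. Up to deterministic terms, $f^\vs$ and $f_p$ are traces of products of the $Z^\vs$ and their adjoints. Lemma~\ref{lem:der}(iii) thus gives (a) and (b). For (c) it suffices to bound the drifts by $O(\mathsf e)$, where $\mathsf e=n^{\eps'}K^{-1/2}/\alpha$.

\emph{The drift of $f^\vs$.} We omit the signs. The term of $\mathcal L\phi$ in which both resolvents are differentiated is
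\[
\E_V\Tr G_1VG_1A_sG_2VG_2=(\phi+\fc)\Tr G_1G_2+\iota\Tr G_1(G_1A_sG_2)^{\mathsf T}G_2 .
\]
The part containing $\fc$ cancels against $\partial_sA_s=-\fc$. After multiplication by $\sqrt{\alpha_1\alpha_2}$, the $\iota$ term and the terms from $\cD G_j$ are at most $C\max_{i,j}(|\cE_i|+\|G_i\|)\|G_j\|_2\|Z\|_2\ls\mathsf e$. Therefore
\[
\cD f=\Big(\frac{\dot\alpha_1}{2\alpha_1}+\frac{\dot\alpha_2}{2\alpha_2}+\Tr G_1G_2\Big)f
+\frac{\sqrt{\alpha_1\alpha_2}\,\psi}{1-s\theta}\Big(\Tr G_1G_2-\frac\theta{1-s\theta}\Big)+O(\mathsf e).
\]
By \eqref{eq:drift} and $2|\Tr G_1G_2|\le\|G_1\|_2^2+\|G_2\|_2^2$, the coefficient of $f$ has real part at most $C\mathsf e$. The second term is always at most $n^C$. By \eqref{eq:GG} and \eqref{eq:phi} it is $O(\mathsf e)$ with overwhelming probability.

\emph{The drift of $f_p$.} Let $T$ be the random trace in $f_p$, $p\ge2$. It is a cyclic product in which $p$ factors $P$ alternate with $p$ observables. By \eqref{eq:drift}, $\cD P_j$ is $P_j$ times a function of $H$ of norm $O(n^{\eps'}/(K\alpha))$. These terms contribute $O(\mathsf e)$. Next,
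\[
\nabla P_j[V]=-\frac1{2\I y_j}\sum_\pm\pm\,G_j^\pm VG_j^\pm .
\]
For each pair of factors $P$, write $T=\Tr P_iCP_jC'$. Differentiating both factors contributes
\begin{equation}\label{eq:cross}
-\frac1{4y_iy_j}\sum_{\vs}\vs_1\vs_2\big(\Tr S\,\Tr S'+\iota\Tr S^{\mathsf T}S'\big),\qquad S=G_i^{\vs_1}CG_j^{\vs_2},\quad S'=G_j^{\vs_2}C'G_i^{\vs_1}.
\end{equation}
Up to unitary factors, $\sqrt{\alpha_i\alpha_j}\,S$ is a product of matrices $Z$, one for each observable in $C$. It has bounded Hilbert--Schmidt norm, and bounded trace norm if $C$ contains at least two observables. The same holds for $S'$. As $y_iy_j\alpha_i\alpha_j\gtrsim K\alpha$, all terms in \eqref{eq:cross} are $O(\mathsf e)$, except for $\Tr S\,\Tr S'$ when $C$ or $C'$ is a single observable.

If $C=A_s$, then $\Tr S=\phi^\vs+\fc$. Summed over the signs, the part containing $\fc$ gives $\fc\Tr P_jC'P_i$. This cancels the time derivative of that factor $A_s$. For $p\ge3$, what remains is $O(\alpha|\phi^\vs|/(K\alpha))=O(\mathsf e)$ by \eqref{eq:phi}. For $p=2$ the cancellation occurs for both observables, because $\sum_\vs\vs_1\vs_2|\fc|^2=0$. It leaves
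\[
\cD T=-\frac1{4y_1y_2}\sum_\vs\vs_1\vs_2\,\phi^\vs\overline{\phi^{-\vs}}+O(\mathsf e).
\]
By \eqref{eq:phi} and $|f^\vs|\ls1$, replacing $\phi^\vs$ by $\psi^\vs/(1-s\theta^\vs)$ costs $O(\mathsf e)$. Since $\overline{\theta^{-\vs}}=\theta^\vs$, the result cancels the derivative of the last term of $f_2$.
\end{proof}

From now on $s=1$. We write $P(z)=\Im G(z)/\Im\omega(z)$ and $\alpha(z)=\Im z/\Im\omega(z)$, and again $y=\sqrt{n_k}$.

\begin{corollary}\label{cor:multi}
Let $k$ be regular and $A$ normalized, with $\fc=\Tr\Gamma A$. If $y|z_j-\gamma|\le\sqrt\ell$ and $y\Im z_j\ge n^\eps$, then \eqref{eq:hyp} holds. On $\{\Xi\le2\}$, and so with overwhelming probability,
\begin{equation}\label{eq:HS}
\|P(z_1)^{1/2}\Ao P(z_2)^{1/2}\|_2\ls1 .
\end{equation}
If $z_1=z_2=z=\gamma+\I K/y$, then on the same event $S=P(z)^{1/2}\Ao P(z)^{1/2}$ satisfies
\begin{equation}\label{eq:traces}
|\Tr S-\alpha(z)\fc|+|\Tr S^2-1|+\sum_{p=3}^{p_0}|\Tr S^p-\Tr B^p|\ls K^{-1/4}+K/\sqrt\ell .
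\end{equation}
Moreover,
\begin{equation}\label{eq:eth}
\Ao_{ij}\prec1\qquad\text{for }|i-k|,\ |j-k|\le\ell^{1/3}.
\end{equation}
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:det}. It gives $M_j^*M_j\asymp\Gamma$, so $\|M_1AM_2\|_2\ls1$. For opposite signs, $|\psi^\vs|\ls1\ls n|1-\theta^\vs|$. For equal signs, $|\psi^\vs|^2\ls\ell\asymp n|1-\theta^\vs|$. This is \eqref{eq:hyp}. For \eqref{eq:traces}, note that $\Tr S-\alpha\fc=f^{-+}+\psi^{-+}$. Also, up to $O(K/\ell)$, the deterministic approximation of $\Tr S^p$ is $\Tr B^p$ for $p\ge3$, and for $p=2$ it is
\[
\|B\|_2^2-\frac{\Re(\fa^2\fb)}{2y^2}=\|B\|_2^2+|\fa|^2\|\Gamma\|_2^2=1 .
\]
Finally take $z_1=\gamma_i+\I n^\eps/y$ and $z_2=\gamma_j+\I n^\eps/y$. By rigidity, the eigenvalues of $P(z_1)$ at $u_i$ and of $P(z_2)$ at $u_j$ are at least $cn^{-\eps}$. So \eqref{eq:HS} implies \eqref{eq:eth}.
\end{proof}

Two deterministic estimates will handle distant eigenvalues. Let $z=\gamma+\I\eta$ with $\eta=K/y$, as in \eqref{eq:traces}. First, let $\Upsilon\ge1$ and $|r_j-1|\le\Upsilon\eta/|\lambda_j-z|$. On $\{\Xi\le2\}$,
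\begin{equation}\label{eq:tail}
\Big|\sum_j\frac{r_j\Ao_{jj}}{|\lambda_j-z|^2}-\fc\Big|\le\frac{|\Tr S-\alpha\fc|+\Upsilon\eta\|G(z)\|_2\|S\|_2}\alpha\ls\frac{\Upsilon n}{\sqrt K}.
\end{equation}
Second, suppose only that $|\cE(z)|\ls y$, so that $\eta\|G(z)\|_2^2\ls y$. Comparing with $\Tr G(z)$ term by term gives, for $|x-\gamma|\le2\eta$,
\begin{equation}\label{eq:far}
\#\{j:|\lambda_j-\gamma|\le4\eta\}\ls K,\qquad\sum_{|\lambda_j-\gamma|>4\eta}\frac1{\lambda_j-x}=\Re m(z)+O(y).
\end{equation}

\section{Short time relaxation}\label{sec:relax}

Define
\[
H^{(s)}=D+\sqrt{1-s}\,X+\sqrt s\,V,\qquad\nu=n^{\delta/16},\qquad\tau=\nu^2/n .
\]
Each $H^{(s)}$ is a deformed Wigner matrix with the same $D$ and $t$, so Section~\ref{sec:local} applies to it. In this section $H=H^{(\tau)}=H_0+\sqrt\tau V$, where $H_0=D+\sqrt{1-\tau}X$.

Let $\lambda=\operatorname{diag}(\lambda_j)$ and $U=(u_1,\dots,u_N)$, with independent uniform signs or phases. Given $H_0$, the density of $(\lambda,U)$ with respect to Lebesgue and Haar measure is proportional to
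\begin{equation}\label{eq:gibbs}
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\exp\Big(-\frac\beta{4\tau}\sum_j\lambda_j^2+\frac\beta{2\tau}\sum_j\lambda_j\ip{u_j}{H_0u_j}\Big).
\end{equation}
Let $\mu$ be the law of $U$ given $(H_0,\lambda)$, and put $h_j=\E_\mu\ip{u_j}{H_0u_j}$. For a fixed orthogonal or unitary $O$, let $\mu_O$ be the law of $UO$. The relative entropy is
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\mu\,|\,\mu_O)=\frac\beta{2\tau}\E_\mu\Tr U^*H_0U(\lambda-O^*\lambda O).
\end{equation}
For a transposition this equals $\frac\beta{2\tau}(\lambda_i-\lambda_j)(h_i-h_j)$. Entropy is nonnegative, so
\begin{equation}\label{eq:mono}
h_1\le h_2\le\dots\le h_N .
\end{equation}

\subsection{Local rotation invariance and level repulsion}

Fix a regular $k$ and a small $\eps>0$. Put $K_0=n^{2\eps}$, $\eta=\nu/y$, $\eta_0=K_0/y$, $z=\gamma+\I\eta$ and $z_0=\gamma+\I\eta_0$. Let $\chi\in[0,1]$ be a fixed smooth function of $n^{-\eps}\eta\cE(z)$ and $n^{-\eps}\eta_0\cE(z_0)$. We take it equal to $1$ when both have modulus at most $1$, and to $0$ when either has modulus at least $2$. It depends only on $\lambda$, and $\chi=1$ with overwhelming probability.

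\begin{lemma}\label{lem:ibp}
The variables $b_j=\lambda_j-h_j+2\tau\Re m(z)$ satisfy
$\E\,\chi^2\sum_{|\lambda_j-\gamma|\le\eta}b_j^2\ls n^{2\eps}(\tau y)^2$.
\end{lemma}

\begin{proof}
All resolvents are taken at $z$. Put $F=\sqrt\tau V+2\tau\Re m$, $Y=\Im G$, $Y'=\Re G$ and $S=Y^{1/2}FY^{1/2}$. Then $b_j=\E_\mu\ip{u_j}{Fu_j}$. By Jensen's inequality it suffices to prove $\eta^2x^2\ls n^{2\eps}(\tau y)^2$ for $x^2=\E\chi^2\|S\|_2^2$.

Integrate by parts in the first factor $V$ of $\|S\|_2^2=\Tr FYFY$, using $\nabla Y[V]=-YVY'-Y'VY$. This gives
\[
x^2=\tau\E\chi^2\Big[(\Tr Y)^2+\iota\Tr Y^2-2\Tr Y\Tr Y'S-2\Re\cE\Tr YS-4\iota\Tr YY'S\Big]+O(n^{-J}x).
\]
The last term comes from differentiating $\chi^2$. That contribution is at most $n^C\E[\chi\|S\|_2\mathbf 1_{\chi<1}]$, and we applied Cauchy--Schwarz. On the support of $\chi$ we have $\Tr Y=\Im m+O(n^\eps/\eta)\ls y$ and $\|G\|_2\ls\sqrt\nu/\eta$. Hence
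\[
x^2\ls\tau y^2+\tau y\,|\E\chi^2\Tr Y'S|+\tau n^\eps\sqrt\nu\,\eta^{-2}x .
\]
Now $2\Tr Y'S=\Im\Tr G^2F$, and a second integration by parts gives
\[
\E\chi^2\Tr G^2F=-2\tau\E\chi^2\big[(\Tr G-\Re m)\Tr G^2+\iota\Tr G^3\big]+O(n^{-J}).
\]
By \eqref{eq:GG} and Lemma~\ref{lem:det}, $\Tr G^2\prec y^2/\ell+\eta^{-2}\ls\eta^{-2}$. On the support of $\chi$ we also have $|\Tr G^2|\ls n$ and $|\Tr G^3|\ls y/\eta^2$. So the last display is $O(\tau yn^\eps/\eta^2)$. Therefore
\[
\eta^2x^2\ls\tau\nu^2+n^\eps(\tau y)^2+n^{2\eps}(\tau y)^2/\nu ,
\]
and $\tau\nu^2\asymp(\tau y)^2$.
\end{proof}

\begin{proposition}\label{prop:rot}
Take boundedly many disjoint intervals of indices, each of length $O(\nu^{1/5})$ and containing a regular index. Let $O$ be independent of $(\lambda,U)$ and block diagonal, with an independent Haar block on each interval and the identity elsewhere. The total variation distance between the laws of $(\lambda,U)$ and $(\lambda,UO)$ is $O(\nu^{-1/30})$.
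\end{proposition}

\begin{proof}
Averaging $O^*\lambda O$ over $O$ replaces the $\lambda_j$ in each interval $\mathcal J$ by their mean $\bar\lambda_{\mathcal J}$. By convexity of entropy and \eqref{eq:ent},
\[
\operatorname{Ent}(\mu\,|\,\E_O\mu_O)\le\frac\beta{2\tau}\sum_{\mathcal J}\sum_{j\in\mathcal J}(\lambda_j-\bar\lambda_{\mathcal J})h_j .
\]
Fix $\mathcal J$ and a regular $k\in\mathcal J$. By rigidity, the following event depends only on $\lambda$ and has overwhelming probability: $\chi=1$; the eigenvalues indexed by $\mathcal J$ span a length $O(\nu^{1/5}/y)$; and on each side of $\mathcal J$ there are at least $c\nu$ indices with $|\lambda_j-\gamma|\le\eta$. On each side choose, among these indices, one that minimizes $|b_j|$. By \eqref{eq:mono},
\[
\max_{\mathcal J}h_j-\min_{\mathcal J}h_j\ls\eta+\Big(\frac1\nu\sum_{|\lambda_j-\gamma|\le\eta}b_j^2\Big)^{1/2}.
\]
Since $\eta\asymp\tau y/\nu$, Lemma~\ref{lem:ibp} shows that the expectation of this quantity on the event is $O(n^\eps\tau y\nu^{-1/2})$. On the intersection of these events the expected entropy is thus $O(n^\eps\nu^{2/5-1/2})$. Pinsker's inequality completes the proof.
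\end{proof}

\begin{proposition}\label{prop:rep}
For regular $k$, $l\in\{k-1,k\}$ and $1\le L\le n$, we have
$\mathbb P\big(\lambda_{l+1}-\lambda_l\le4/(Ly)\big)\ls K_0/L$.
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be a smooth bump on scale $\eta_0$, equal to $1$ within $\eta_0$ of $\gamma$ and to $0$ beyond $2\eta_0$. Integrate \eqref{eq:gibbs} over $U$, and then by parts in $\lambda_j$. The density vanishes when two eigenvalues meet, so
\[
\E\,\chi^2\varphi(\lambda_j)\Big(\sum_{i\ne j}\frac1{\lambda_j-\lambda_i}+\Re m(z)\Big)=\E\Big[\frac{\chi^2\varphi(\lambda_j)b_j}{2\tau}-\frac1\beta\partial_{\lambda_j}\big(\chi^2\varphi(\lambda_j)\big)\Big].
\]
Sum over $j>l$. By \eqref{eq:far} at $z_0$, only $O(K_0)$ terms are nonzero. By Lemma~\ref{lem:ibp} and $|\partial_{\lambda_j}\chi|+|\varphi'|\ls1/\eta_0$, the right side sums to $O(K_0y)$.

On the left, the terms with $|\lambda_i-\gamma|>4\eta_0$, together with $\Re m(z)$, give $O(K_0y)$. This follows from \eqref{eq:far} and $m(z)=m(z_0)+O(y)$. Among the other terms, those with $i,j>l$ combine into divided differences of $\varphi$ and give $O(K_0^2/\eta_0)=O(K_0y)$. Those with $i\le l<j$ are nonnegative. Keeping one of them,
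\[
\E\,\frac{\chi^2\,\mathbf 1\{|\lambda_l-\gamma|\le\eta_0,\ |\lambda_{l+1}-\gamma|\le\eta_0\}}{\lambda_{l+1}-\lambda_l}\ls K_0y .
\]
Conclude by rigidity and Markov's inequality.
\end{proof}

\subsection{Analysis of the overlaps}

Take $k_i$, $A_i$ and $\mathcal P$ as in Theorem~\ref{thm:law}, with each $A_i$ normalized. Let $\Phi(x)=\mathcal P(x)\varphi(n^{-\eps}x)$, where $\varphi$ is now a fixed smooth compactly supported function equal to $1$ on the unit ball. Then $\Phi$ and all its derivatives are $O(n^{C\eps})$. Exponents written $C\eps$ may depend on $\mathcal P$.

\begin{proposition}\label{prop:div}
For the matrix $H^{(\tau)}$ we have $|\E\Phi(Q)-\E\mathcal P(\cQ)|\ls n^{C\eps}\nu^{-1/80}$.
\end{proposition}

\begin{proof}
Put $K_1=\nu^{1/20}$ and $K_2=K_1^4$. First consider one index $k=k_i$ and $A=A_i$. Let $z_1=\gamma+\I K_1/y$, $z_2=\gamma+\I K_2/y$ and $\mathcal J=\{j:|j-k|\le K_2\}$. Let $p_j=\alpha(z_1)|\lambda_j-z_1|^{-2}$ be the eigenvalues of $P(z_1)$, and define
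\[
\widetilde S=\big(\sqrt{p_jp_l}\,\Ao_{jl}\big)_{j,l\in\mathcal J}.
\]
The following estimates hold with overwhelming probability. By rigidity, $|\lambda_j-\gamma|\ls K_2/y$ on $\mathcal J$ and $|\lambda_j-\gamma|\gtrsim K_2/y$ outside. So for $j\notin\mathcal J$, $p_j$ is at most $CK_1/K_2$ times the corresponding eigenvalue of $P(z_2)$. With Proposition~\ref{prop:one} this gives
\begin{equation}\label{eq:p}
\sum_{j\in\mathcal J}p_j=1+O(K_1^{-1/2}),\qquad\max_jp_j\ls1/K_1 .
\end{equation}
With \eqref{eq:HS} for $(z_1,z_2)$, it shows that $\widetilde S$ differs from $U^*P(z_1)^{1/2}\Ao P(z_1)^{1/2}U$ by $O(\sqrt{K_1/K_2})$ in Hilbert--Schmidt norm. For the trace, apply \eqref{eq:tail} at $z_2$ with $r_j=\mathbf 1_{j\notin\mathcal J}|\lambda_j-z_2|^2/|\lambda_j-z_1|^2$ and $\Upsilon=O(1)$. It gives
\[
\sum_{j\notin\mathcal J}p_j\Ao_{jj}=\alpha(z_1)\fc+O(K_1/\sqrt{K_2}).
\]
Now \eqref{eq:traces} at $z_1$ yields
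\begin{equation}\label{eq:St}
|\Tr\widetilde S|+|\Tr\widetilde S^2-1|+\sum_{p=3}^{p_0}|\Tr\widetilde S^p-\Tr B^p|\ls K_1^{-1/4}.
\end{equation}

Restore the index $i$. Take independent standard Gaussian vectors $\g_i$, and let $\xi_i\in\mathbb F^N$ have coordinates $\mathbf 1_{j\in\mathcal J_i}\sqrt{p_{i,j}}\,\g_i(j)$. Given $(\lambda,U)$, the variables
\[
\widetilde Q_i=\ip{U\xi_i}{\Ao_iU\xi_i}=\ip{\g_i}{\widetilde S_i\g_i}
\]
are independent, and the $p$-th cumulant of $\widetilde Q_i$ is $(p-1)!\,(2/\beta)^{p-1}\Tr\widetilde S_i^p$. By \eqref{eq:St}, these are the cumulants of $\cQ_i$ up to $O(K_1^{-1/4})$. On the event \eqref{eq:St} the conditional moments of $\widetilde Q$ are bounded, so the cutoff in $\Phi$ is negligible. Hence $\E\Phi(\widetilde Q)=\E\mathcal P(\cQ)+O(K_1^{-1/4})$.

Merge overlapping intervals $\mathcal J_i$ into disjoint blocks. By \eqref{eq:p}, $\ip{\xi_i}{\xi_{i'}}=\delta_{ii'}+O_\prec(K_1^{-1/2})$. The Gram--Schmidt procedure in each block gives orthonormal vectors
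\[
\hat\xi_i=\xi_i+\sum_{i'}O_\prec(K_1^{-1/2})\,\xi_{i'},
\]
where $i'$ runs over the same block. By \eqref{eq:eth} and \eqref{eq:p}, $\ip{U\xi_{i'}}{\Ao_iU\xi_{i''}}\prec1$ within a block. Indeed this is a Gaussian quadratic form whose conditional mean and variance are $O_\prec(1)$. Replacing $\xi_i$ by $\hat\xi_i$ therefore changes $\widetilde Q$ by $O_\prec(K_1^{-1/2})$.

The vectors $\hat\xi_i$ depend only on $\lambda$ and the Gaussian vectors. Conditionally on these and on $U$, the families $(O\hat\xi_i)_i$ and $(O\e_{k_i})_i$ have the same law, for $O$ as in Proposition~\ref{prop:rot}. Applying that proposition twice, we find that $(U\hat\xi_i)_i$ and $(u_{k_i})_i$ are at total variation distance $O(\nu^{-1/30})$.
\end{proof}

\section{Approximation by a Gaussian divisible ensemble}\label{sec:approx}

Let $L=n^{c_0\delta}$, where $c_0$ is a small absolute constant. Take $\eps$ small enough that $K_0=n^{2\eps}\le L$. In this section the scale is $\alpha=K_0/n$, and the exponents in $L^C$ are absolute. For each pair $(k,A)=(k_i,A_i)$ set
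\[
\eta_0=K_0/y,\qquad z_0=\gamma+\I\eta_0,\qquad z'=\gamma+\I n^{\delta/2}/y,\qquad\eta_*=1/(L^2y).
\]
Let $\chi$ now be the product of the functions $\chi_0(\Xi(1,H))$, where $\Xi$ runs over the control functions of Corollary~\ref{cor:multi} for $(z_0,z_0)$ and $(z_0,z')$ and for all $i$. Here $\chi_0$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Lemma~\ref{lem:cont}, $\chi$ is tame, and $\chi(H^{(s)})=1$ with overwhelming probability for each $s$.

\subsection{Regularized overlaps}

For $|x-\gamma|\le\eta_0$ and $z=x+\I\eta_*$, define
\[
\mathsf N(x)=-\frac1\pi\Im\Tr\log(H-z)-\frac{\eta_*}\pi\Re m(z_0),\qquad f(x)=\eta_*^2\big(\Tr G(z)^*\Ao G(z)-\fc\big).
\]
The function $\mathsf N$ is increasing. Fix smooth $\varphi_1,\varphi_2\ge0$ supported in $[-\frac14,\frac14]$, with $\int\varphi_1=1$, $\varphi_2\le1$, and $\varphi_2=1$ on $[-\frac18,\frac18]$. With integrals over $|x-\gamma|\le\eta_0$, put
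\[
\widehat Q=\frac1{\pi\eta_*}\int\varphi_1\big(\mathsf N(x)-k+\tfrac12\big)f(x)\,dx,\qquad
\hat g_l=Ly\int\varphi_2(\mathsf N(x)-l)\,dx\quad(l=k-1,k).
\]
We compare them with $\Ao_{kk}=Q_k(A)$ and with $g_l=Ly(\lambda_{l+1}-\lambda_l)$.

\begin{lemma}\label{lem:reg}
Suppose that $\chi=1$ and that $\lambda_{k-1},\lambda_k,\lambda_{k+1}$ lie within $\eta_0/2$ of $\gamma$. Then $g_l\ge4$ implies $\hat g_l\ge2$, and $\hat g_l\ge1$ implies $g_l\ge\frac12$. If $g_{k-1},g_k\ge\frac12$, then $|\widehat Q-\Ao_{kk}|\ls K_0^2L^{-1/2}$.
\end{lemma}

\begin{proof}
We have $-\Im\log(\lambda-z)=\pi\mathbf 1_{\lambda<x}+\arctan\frac{\eta_*}{\lambda-x}$. By \eqref{eq:far} at $z_0$,
\begin{equation}\label{eq:N}
\mathsf N(x)=\#\{j:\lambda_j<x\}+\frac1\pi\sum_{|\lambda_j-x|\le\sqrt L\eta_*}\arctan\frac{\eta_*}{\lambda_j-x}+O(K_0L^{-1/2}).
\end{equation}
The sum is empty except on a set of $x$ of measure $O(K_0\sqrt L\eta_*)$. For small $\eps$ it follows that $\hat g_l=g_l+O(K_0L^{-1/2})$, which gives the first two claims.

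Assume now that $g_{k-1},g_k\ge\frac12$. For $|x-\lambda_k|\le2\eta_*$, \eqref{eq:N} reads
\[
\mathsf N(x)-k+\frac12=\frac1\pi\arctan\frac{x-\lambda_k}{\eta_*}+O(K_0L^{-1/2}).
\]
By monotonicity, no other $x$ contributes to $\widehat Q$. Apply \eqref{eq:tail} at $z_0$ with $r_j=\mathbf 1_{j\ne k}|\lambda_j-z_0|^2/|\lambda_j-z|^2$ and $\Upsilon\ls(K_0L)^2$. It gives
\[
f(x)=\frac{\eta_*^2\Ao_{kk}}{(x-\lambda_k)^2+\eta_*^2}+O(K_0^{3/2}L^{-2}).
\]
Also $|\Ao_{kk}|\ls K_0$ by \eqref{eq:HS}. Insert these formulas in $\widehat Q$ and use $\frac1\pi\arctan\frac{x-\lambda_k}{\eta_*}$ as the variable of integration.
\end{proof}

\subsection{Continuity along the flow}

\begin{lemma}\label{lem:comp}
Let $\Phi_0$ be a smooth function of the variables $\widehat Q$ and $\hat g_l$ of all $d$ indices. Assume that $\Phi_0$ and each of its derivatives are $O(1)$. Then $F=\chi\Phi_0$ satisfies
\[
|\E F(H^{(\tau)})-\E F(H^{(0)})|\ls L^Cn^{-\delta/8}.
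\]
\end{lemma}

\begin{proof}
Work on the support of $\chi$, and write $G=G(z)$, $G_0=G(z_0)$ and $G'=G(z')$. The matrix $T=1+(z-z_0)G$ has norm $O(L^3)$, and
\[
G=TG_0=G_0+(z-z_0)G_0TG_0 .
\]
Since $G_0$ is $O(1)$-bounded, $G$ is $O(L^3)$-bounded. Put $Z=\eta_*^2G^*\Ao G$. Then $\|Z\|_2\ls L^C$ by \eqref{eq:HS}, and $|f(x)|\ls L^C$ by \eqref{eq:tail}.

The small factor comes from the identity
\[
Z=\eta_*^2G^*\Ao G'+(z-z')ZG' .
\]
By \eqref{eq:HS} for $(z_0,z')$, the first term has Hilbert--Schmidt norm $O(L^3n^{-\delta/4})$. The column norms and the $\|\cdot\|_{\rm d}$ norm of the second are at most
\[
|z-z'|\,\|Z\|_2\max_a\|G'\e_a\|\ls L^Cn^{-\delta/4},
\]
because $G'$ is $O(1)$-bounded at its own scale. As $Z=Z^*$, we obtain $\|Z\|_\circ+\max_a\zeta_a\ls L^Cn^{-\delta/4}$. Parts (i) and (ii) of Lemma~\ref{lem:der} now give
\[
\{f(x)\}+\{\mathsf N(x)\}\ls L^Cn^{-\delta/4},\qquad[f(x)]+[\mathsf N(x)]\ls L^C .
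\]
By \eqref{eq:chain} and $\eta_0/\eta_*\le L^3$, the same bounds hold for $\widehat Q$, $\hat g_l$ and $\Phi_0$, with a larger $C$. Thus $\{F\}\le n^C$ everywhere, and $\{F\}\ls L^Cn^{-\delta/4}$ at $H^{(s)}$ with overwhelming probability.

We check that $F$ is tame. By \eqref{eq:supZ} and $\|G\|_{\max}\ls L^3n^{-1/2}$,
\[
|\partial^r_{ab}f(x)|+|\partial^r_{ab}\mathsf N(x)|\le C_rL^Cn^{-\delta/4}(L^3n^{-1/2})^{(r-2)_+}.
\]
Next let $v$ be defined by the matrices that occur in $\chi$. Since $G=TG_0=G_0(1+(z-z_0)G)$, the $a$-th rows and columns of $G$ and $Z$ have norm at most $n^Cv_a$. As in Lemma~\ref{lem:der}(iii), the same derivatives are therefore also at most $C_r(n^Cv_av_b)^{r/2}$. For small $c_0$ the chain rule gives \eqref{eq:tame}.

Finally,
\[
\frac d{ds}\E F(H^{(s)})=\frac1{2\sqrt s}\E\nabla F[V]-\frac1{2\sqrt{1-s}}\E\nabla F[X].
\]
Apply Lemma~\ref{lem:cum} to both terms. The two terms $\E\mathcal LF$ cancel, leaving $O(nL^Cn^{-\delta/4})$. Integrate up to $\tau=n^{\delta/8-1}$.
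\end{proof}

\begin{proposition}\label{prop:comp}
For $\Phi$ as in Proposition~\ref{prop:div}, the values of $\E\Phi(Q)$ for $H^{(0)}$ and for $H^{(\tau)}$ differ by $O(n^{C\eps}L^{-1/2})$.
\end{proposition}

\begin{proof}
Choose $c_0$ so that $L^Cn^{-\delta/8}\le1/L$ in Lemma~\ref{lem:comp}. For both matrices, the standing assumptions of Lemma~\ref{lem:reg} hold with overwhelming probability. For $H^{(\tau)}$, Proposition~\ref{prop:rep} then gives $\mathbb P(\hat g_l<2)\ls K_0/L$. Apply Lemma~\ref{lem:comp} to a function of $\hat g_l$ equal to $1$ below $1$ and to $0$ above $2$. This gives $\mathbb P(\hat g_l<1)\ls K_0/L$ for $H^{(0)}$.

So for both matrices $|\widehat Q_i-Q_i|\ls K_0^2L^{-1/2}$ for all $i$, outside an event of probability $O(K_0/L)$. It remains to apply Lemma~\ref{lem:comp} to $\Phi_0=n^{-C\eps}\Phi(\widehat Q_1,\dots,\widehat Q_d)$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

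\begin{proof}[Proof of Theorem~\ref{thm:law}]
By \eqref{eq:eth}, $|Q|\prec1$. Hence $\Omega$ has overwhelming probability and $\E[\mathcal P(Q)\mathbf 1_\Omega]=\E\Phi(Q)+O(n^{-1})$. Propositions~\ref{prop:div} and \ref{prop:comp}, with $\eps$ small in terms of $\delta$ and $\mathcal P$, give \eqref{eq:main}.

The variables $\cQ$ have uniformly exponential tails. Their laws are therefore tight, and every limit point is determined by its moments. Passing to subsequences gives the statement on the L\'evy--Prokhorov distance.

If $N$ and $\|D\|/\sqrt t$ are polynomially bounded in $n$, then $\Gamma_k\ge n^{-C}$. It follows that $|Q_k(A)|\le2\|A-\fa\|/\sigma_k(A)\le2n^C$, so $\Omega^c$ contributes negligibly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Put $B^0=\Gamma^{1/2}A\Gamma^{1/2}$. By \eqref{eq:b},
\[
|\fa|\,\|\Gamma\|_2\le\frac{2\|B^0\|_1}{|\fb|}\cdot\frac{\sqrt{|\fb|/2}}y=\sqrt{2/\ell}\,\|B^0\|_1 .
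\]
So if $\|B^0\|_1\ls1$, then $\Tr\Gamma A+\sigma_k(A)\cQ_k(A)=\ip\g{B^0\g}+O(\ell^{-1/2})$ in every $L^p$. Let $\tilde\q_{ij}=\q_j/\ip{\q_j}{\Gamma_{k_i}\q_j}^{1/2}$. Apply Theorem~\ref{thm:law} with $A_i$ any fixed self-adjoint combination of the matrices $\tilde\q_{ij}\tilde\q_{ij'}^*$. By the Cram\'er--Wold device along subsequences, the products $\ip{\tilde\q_{ij}}{u_{k_i}}\overline{\ip{\tilde\q_{ij'}}{u_{k_i}}}$ have the same joint limits as their Gaussian counterparts. These products determine each vector $(\ip{\tilde\q_{ij}}{u_{k_i}})_j$ up to a sign or phase.
\end{proof}

For a bulk index, $|\Tr\Gamma M|\ge y\|\Gamma\|_2^2$ and $|\Tr B^0M|\le\|B^0\|_2$. Hence
\begin{equation}\label{eq:abulk}
|\fa|\,\|\Gamma\|_2\le\delta^{-1/2}\|B^0\|_2,\qquad\sigma_k(A)\ls\|B^0\|_2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
For $p\ge3$, the $p$-th cumulant of $\cQ_k(A)$ is a constant times $\Tr B^p/\sigma_k(A)^p$. Since $\|B\|_2\le\sigma_k(A)$, these all tend to zero if $\|B\|/\sigma_k(A)\to0$. The case $p=4$ gives the converse.

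For the projection on $I$ we have $\sigma_k(A)^2=|1-\fa|^2\Sigma_I+|\fa|^2\Sigma_{I^c}$. This is at least $\Sigma_I/2$, and it is $O(\Sigma_I)$ by \eqref{eq:abulk}. Also $\|B-B^0\|\le|\fa|\,\|\Gamma\|\ls\sqrt{\Sigma_I/n}$, while $\|B^0\|=\max_{a\in I}\Gamma_{aa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:que}]
The first claim is \eqref{eq:eth}. With \eqref{eq:abulk} it gives the second for $k=l$.

Let $k\ne l$, and scale $A$ so that $\|\Gamma_k^{1/2}A\Gamma_l^{1/2}\|_2=1$. Take $z_1=\gamma_k+\I n^{\eps-1/2}$, $z_2=\gamma_l+\I n^{\eps-1/2}$ and $\fc=\Tr M_1^*AM_2$. We verify \eqref{eq:hyp}. By Lemma~\ref{lem:det}, $\|M_1AM_2\|_2\asymp1$ and $\|M_1^2\|_2\gtrsim n^{-1/2}$. From $M_j=M_j^*(1+2\I y_jM_j)$ we get
\[
\psi^{-+}=0,\qquad|\psi^{++}|+|\psi^{--}|\ls\sqrt n,\qquad|\psi^{+-}|\ls\|y_1M_1-y_2M_2\|_2 .
\]
Put $x=|\omega_1^{-\vs_1}-\omega_2^{\vs_2}|$, where $\omega^+=\omega$ and $\omega^-=\bar\omega$. The resolvent identity and $\|M_j\|_2\le1$ give
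\[
\sqrt{2|1-\theta^\vs|}\ge\|M_1^{-\vs_1}-M_2^{\vs_2}\|_2\ge\frac x{1+x/y_1}\|M_1^2\|_2\gtrsim\min(x/\sqrt n,1).
\]
For equal signs $x\ge y_1$, so $|1-\theta^\vs|\gtrsim1$. For opposite signs $x\ge|y_1-y_2|$, so $|y_1-y_2|\ls\sqrt n\|M_1-M_2\|_2$. Then $|\psi^{+-}|^2\ls n\|M_1-M_2\|_2^2\ls n|1-\theta^{+-}|$. This proves \eqref{eq:hyp}.

Proposition~\ref{prop:multi} and rigidity now give $|\ip{u_k}{(A-\fc)u_l}|\ls n^\eps$ with overwhelming probability, as in the proof of \eqref{eq:eth}. Since $\ip{u_k}{u_l}=0$, this is the claim.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ben} L. Benigni, Eigenvectors distribution and quantum unique ergodicity for deformed Wigner matrices, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020). arXiv:1711.07103.
\bibitem{BC} L. Benigni and G. Cipolloni, Fluctuations of eigenvector overlaps and the Berry conjecture for Wigner matrices, arXiv:2212.10694.
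\bibitem{BL22} L. Benigni and P. Lopatto, Fluctuations in local quantum unique ergodicity for generalized Wigner matrices, \emph{Comm. Math. Phys.} 391 (2022).
\bibitem{BL26} L. Benigni and P. Lopatto, Quantitative eigenvector universality for generalized Wigner matrices, arXiv:2606.06419.
\bibitem{Bia} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem{BY} P. Bourgade and H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{CEH} G. Cipolloni, L. Erd\H os and J. Henheik, On a Rosenzweig--Porter-type model, arXiv:2607.02446.
\bibitem{CEHK} G. Cipolloni, L. Erd\H os, J. Henheik and O. Kolupaiev, Gaussian fluctuations in the equipartition principle for Wigner matrices, arXiv:2301.05181.
\bibitem{CES21} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Eigenstate thermalization hypothesis for Wigner matrices, \emph{Comm. Math. Phys.} 388 (2021).
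\bibitem{CES22} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Normal fluctuation in quantum ergodicity for Wigner matrices, \emph{Ann. Probab.} 50 (2022).
\bibitem{CESrank} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Rank-uniform local law for Wigner matrices, \emph{Forum Math. Sigma} 10 (2022).
\bibitem{EHR} L. Erd\H os, J. Henheik and V. Riabov, Anomalous rate of eigenstate thermalisation at singularities of the density of states, arXiv:2607.03546.
\bibitem{FSS} Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, Eigenvector occupation statistics and extremes in the Rosenzweig--Porter model, arXiv:2611.12858.
\bibitem{KKP} A. Khorunzhy, B. Khoruzhenko and L. Pastur, Asymptotic properties of large random matrices with independent entries, \emph{J. Math. Phys.} 37 (1996).
\bibitem{KY} A. Knowles and J. Yin, Eigenvector distribution of Wigner matrices, \emph{Probab. Theory Related Fields} 155 (2013).
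\bibitem{KKCA} V. Kravtsov, I. Khaymovich, E. Cuevas and M. Amini, A random matrix model with localization and ergodic transitions, \emph{New J. Phys.} 17 (2015).
\bibitem{LY} B. Landon and H.-T. Yau, Convergence of local statistics of Dyson Brownian motion, \emph{Comm. Math. Phys.} 355 (2017).
\bibitem{MY} J. Marcinek and H.-T. Yau, High dimensional normality of noisy eigenvectors, \emph{Comm. Math. Phys.} 395 (2022).
\bibitem{Pas} L. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).
\bibitem{vSW} P. von Soosten and S. Warzel, Non-ergodic delocalization in the Rosenzweig--Porter model, \emph{Lett. Math. Phys.} 109 (2019).
\end{thebibliography}

\end{document}
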